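\documentclass[11pt]{amsart}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{corol}[Theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Transmission eigenvalues and Rellich's identity]{Transmission eigenvalue-free regions for Lipschitz coefficients via Rellich's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We give a short proof of Vodev's theorem on transmission eigenvalue-free regions for bounded coefficients that are Lipschitz near the boundary. The parametrix and the pseudodifferential calculus are replaced by Rellich's identity and an energy estimate for one semigroup. The proof needs no extra smoothness of the boundary values of the coefficients, and it gives larger regions. In the isotropic case, all transmission eigenvalues lie in a horizontal strip.
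\end{abstract}

\maketitle

\section{Introduction}

Fix a bounded domain $\Omega\subset\mathbb{R}^d$, $d\ge 2$, whose boundary $\Gamma$ is $C^\infty$, and write $\nu$ for the outer unit normal. A number $\lambda\in\mathbb{C}$ with ${\rm Re}\,\lambda\ge 0$ is a transmission eigenvalue if there are $u_1,u_2\in H^1(\Omega)$, not both zero, such that
\begin{equation}\label{eq:1.1}
\left\{
\begin{array}{l}
\nabla\cdot(c_j\nabla u_j)+\lambda^2n_ju_j=0\quad\mbox{in}\quad\Omega,\quad j=1,2,\\
u_1=u_2,\quad c_1\partial_\nu u_1=c_2\partial_\nu u_2\quad\mbox{on}\quad\Gamma.
\end{array}
\right.
\end{equation}
The coefficients $c_j,n_j\in L^\infty(\Omega)$ are real and bounded below by a positive constant. Our only regularity assumption is that, for some small $\delta>0$,
\begin{equation}\label{eq:1.2}
c_j,\ n_j\ \mbox{ are Lipschitz in }\ \Omega_\delta=\{x\in\Omega:{\rm dist}(x,\Gamma)<\delta\}.
\end{equation}
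We treat the isotropic case
\begin{equation}\label{eq:1.3}
c_1\equiv c_2\equiv 1\quad\mbox{in}\quad\Omega,\qquad n_1\neq n_2\quad\mbox{everywhere on}\quad\Gamma,
\end{equation}
and the two anisotropic cases
\begin{equation}\label{eq:1.4}
(c_1-c_2)(c_1n_1-c_2n_2)<0\quad\mbox{on}\quad\Gamma,
\end{equation}
\begin{equation}\label{eq:1.5}
(c_1-c_2)(c_1n_1-c_2n_2)>0\quad\mbox{on}\quad\Gamma.
\end{equation}

Discreteness of the transmission eigenvalues and the Weyl law for rough coefficients are studied in \cite{kn:NN1}, \cite{kn:NN2}. One reason to locate the eigenvalues is that their distance to the real axis controls the remainder in the Weyl law of \cite{kn:PV}. For $C^\infty$ coefficients, a parabolic eigenvalue-free region was found in the isotropic case in \cite{kn:HKOP}. Still in the $C^\infty$ setting, Vodev \cite{kn:V1}, \cite{kn:V2} showed that the region $|{\rm Im}\,\lambda|\ge C$ is free of eigenvalues under (\ref{eq:1.3}), and that so is its part with ${\rm Re}\,\lambda>1$ under (\ref{eq:1.4}). In the isotropic case this cannot be improved in general, see \cite{kn:LC}. Under (\ref{eq:1.5}) he obtained the region $|{\rm Im}\,\lambda|\ge C|\lambda|^{3/5}$, $|\lambda|\ge C$, and a logarithmic region if also $n_1/c_1\neq n_2/c_2$ on $\Gamma$.

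The work closest to ours is \cite{kn:V3}. There Vodev assumes (\ref{eq:1.2}) and, in addition, that $c_j|_\Gamma$, $n_j|_\Gamma$ have bounded derivatives up to an integer order $\mu\ge2$. His Theorem 1.1 excludes transmission eigenvalues from
\begin{equation}\label{eq:1.6}
|\lambda|\ge C,\quad |{\rm Im}\,\lambda|\ge C|\lambda|^{1-p_1}(\log|\lambda|)^{p_2}
\end{equation}
under (\ref{eq:1.3}) or (\ref{eq:1.5}). Under (\ref{eq:1.4}) it excludes them from the part of (\ref{eq:1.6}) where
\begin{equation}\label{eq:1.7}
{\rm Re}\,\lambda\ge C|\lambda|^{1-p_3}(\log|\lambda|)^{p_4},\qquad (p_3,p_4)=\frac{(\mu,2)}{2\mu+2d+2}.
\end{equation}
In the cases (\ref{eq:1.3}) and (\ref{eq:1.4}), the pair $(p_1,p_2)$ equals
$$\frac{(\mu,2)}{2\mu+2d-1},\qquad \frac{(\mu+2,2)}{2\mu+2d+5},\qquad \Big(\frac25,0\Big)$$
for $\mu\le 2d-1$, for $2d-1<\mu\le 4d$ and for $\mu>4d$, respectively. In the case (\ref{eq:1.5}) it equals $(p_3,p_4)$ for $\mu\le\frac43(d+1)$, and $(\frac27,0)$ otherwise. His proof develops a semiclassical calculus for rough symbols and constructs two boundary parametrices.

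The purpose of this paper is to reach these conclusions by integration by parts. The argument in fact yields the following stronger statement.

\begin{Theorem}\label{main} Assume (\ref{eq:1.2}). For a sufficiently large constant $C\ge1$, no transmission eigenvalue lies in the region
\begin{align}
&|{\rm Im}\,\lambda|\ge C, &&\mbox{if (\ref{eq:1.3}) holds;}\label{eq:1.8}\\
&|{\rm Im}\,\lambda|\ge C,\quad {\rm Re}\,\lambda\ge C, &&\mbox{if (\ref{eq:1.4}) holds;}\label{eq:1.9}\\
&|{\rm Im}\,\lambda|\ge C|\lambda|^{1/2},\quad|\lambda|\ge1, &&\mbox{if (\ref{eq:1.5}) holds.}\label{eq:1.10}
\end{align}
\end{Theorem}

\noindent
{\bf Remark.} The optimal region (\ref{eq:1.8}) of the smooth theory thus persists for Lipschitz coefficients, and (\ref{eq:1.10}) lowers the exponent $3/5$ of \cite{kn:V1}. We do not recover the logarithmic region of \cite{kn:V2}, nor the range $1<{\rm Re}\,\lambda<C$ under (\ref{eq:1.4}). These were proved for smooth coefficients and are not part of the theorem of \cite{kn:V3}.

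\medskip

For all $\mu$ and $d$ we have $p_1,p_3<\frac12$ and $p_2,p_4\ge0$. So for $C\ge3$ each region of \cite{kn:V3} is contained in the corresponding region above, and we obtain

\begin{corol} Theorem 1.1 of \cite{kn:V3} holds for every $\mu\ge2$, even without the additional assumption on $c_j|_\Gamma$ and $n_j|_\Gamma$.
\end{corol}

We now describe the proof. Let $A_1,A_2$ be the two Dirichlet-to-Neumann maps, suitably normalized, and put $D=A_1-A_2$, $S=A_1+A_2$. We must show that $D$ is injective. The maps $A_j$ are hard to approximate, since they behave like square roots. Their squares are easy: by Rellich's identity, $A_1^2-A_2^2$ is an explicit differential operator $V$ on $\Gamma$, up to an error bounded by the interior energy. Now
\begin{equation}\label{eq:1.11}
SD+DS=2(A_1^2-A_2^2).
\end{equation}
We regard this as a linear equation for $D$ and solve it by integrating along the semigroup $e^{-tS}$. The real part of $S$ is exactly $|{\rm Im}\,\lambda|$ times the interior energy, so the time integral of each error is ${\mathcal O}(|{\rm Im}\,\lambda|^{-1})$. The result is $DS=V+{\mathcal O}(|{\rm Im}\,\lambda|^{-1})$, and Theorem \ref{main} follows from an elementary lower bound for $V$.

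Several ingredients are borrowed. The reduction to $D$, and the multiplication of the difference by the sum at the level of symbols, are in \cite{kn:V3}, Section 6. The comparison of the square of a Dirichlet-to-Neumann map with the boundary Laplacian through a Rellich identity goes back to H\"ormander; see \cite{kn:GKLP}, which also treats the Helmholtz equation with a real parameter. Lemma \ref{bound} is a variant of the a priori estimates in Section 3 of \cite{kn:V2} and of \cite{kn:V3}. For commutator estimates much deeper than Lemma \ref{comm}, see \cite{kn:EO}. Our normalization of the energy form is that of Bamberger and Ha Duong \cite{kn:BH}. The semigroup solution of equations like (\ref{eq:1.11}) is due to Heinz (see \cite{kn:BR}), and the use of time-integrated bounds is in the spirit of Kato \cite{kn:K}. Our contribution is to combine these tools by means of (\ref{eq:1.11}).

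Section 2 introduces the operators and states the two textbook facts that we need. Section 3 contains Rellich's identity and the estimates derived from it. We approximate $DS$ in Section 4, sharpen the approximation for the isotropic case in Section 5, and deduce Theorem \ref{main} in Section 6.

\section{The Dirichlet-to-Neumann maps}

From now on $|{\rm Im}\,\lambda|\ge1$. Define $k$, $\sigma$ and $h$ by
$$k^2=-\lambda^2,\qquad \sigma={\rm Re}\,k=|{\rm Im}\,\lambda|\ge1,\qquad h=|k|^{-1}=|\lambda|^{-1}.$$
The constants in $\lesssim$ and ${\mathcal O}$ do not depend on $\lambda$. We write $H^s=H^s(\Gamma)$ and $\|\cdot\|$ for the norm of $L^2(\Gamma)$, and we set
$$\|f\|_1^2=\|f\|^2+\|h\nabla_\Gamma f\|^2,\qquad \|u\|_{H_h^1}^2=\int_\Omega\left(|u|^2+|h\nabla u|^2\right).$$
The pairing $(f,g)=\int_\Gamma fg$, extended to $H^{-s}\times H^s$, and the dot product of vectors are {\it bilinear}. Complex conjugates are always written explicitly.

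The symmetric bilinear forms
$$B_j(u,v)=\int_\Omega\left(k^{-1}c_j\nabla u\cdot\nabla v+kn_juv\right),\qquad u,v\in H^1(\Omega),$$
are coercive. Indeed, since ${\rm Re}\,k^{-1}=\sigma h^2$,
\begin{equation}\label{eq:2.1}
{\rm Re}\,B_j(u,\bar u)=\sigma\int_\Omega\left(c_j|h\nabla u|^2+n_j|u|^2\right)\gtrsim\sigma\|u\|_{H_h^1}^2.
\end{equation}
By the Lax--Milgram lemma, each $f\in H^{1/2}$ has a unique extension $K_jf\in H^1(\Omega)$ with $B_j(K_jf,v)=0$ for all $v\in H_0^1(\Omega)$. This condition is the $j$-th differential equation in (\ref{eq:1.1}). Define $A_j:H^{1/2}\to H^{-1/2}$ by
\begin{equation}\label{eq:2.2}
(A_jf,v|_\Gamma)=B_j(K_jf,v),\qquad v\in H^1(\Omega).
\end{equation}
Thus $A_jf=k^{-1}c_j\partial_\nu K_jf$, and the choice $v=K_jg$ shows that $(A_jf,g)=(f,A_jg)$. Put
$$S=A_1+A_2,\qquad D=A_1-A_2.$$
We measure boundary data by the size of their extensions:
$$[f]^2=\sum_{j=1}^2\int_\Omega\left(c_j|h\nabla K_jf|^2+n_j|K_jf|^2\right),\qquad [f]_-=\sum_{j=1}^2\|K_jf\|_{L^2(\Omega)}\lesssim[f].$$
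Then (\ref{eq:2.1}) and (\ref{eq:2.2}) give
\begin{equation}\label{eq:2.3}
{\rm Re}\,(Sf,\bar f)=\sigma[f]^2.
\end{equation}
For fixed $k$, the norm $[\,\cdot\,]$ is equivalent to that of $H^{1/2}$. Hence $S:H^{1/2}\to H^{-1/2}$ is coercive, and in particular an isomorphism.

The next two standard facts serve only to justify the computations. They are used for fixed $k$, and no constant from them enters our estimates.

\medskip

{\it Regularity.} Solutions of coercive Dirichlet and interface problems with Lipschitz coefficients are $H^2$ up to a smooth boundary or interface, provided the Dirichlet datum is in $H^{3/2}$, respectively the solution has no jump and its conormal derivative has a jump in $H^{1/2}$ (see \cite{kn:M}, Chapter 4). Let
$${\mathcal H}=\{u\in H^1(\Omega):u\in H^2(\Omega_{\delta/2})\}.$$
By the Dirichlet case, $K_j:H^{3/2}\to{\mathcal H}$ and $A_j:H^{3/2}\to H^{1/2}$ are continuous. Next, reflect $K_2f$ across $\Gamma$ in normal coordinates. Together with $K_1f$ it then solves an ordinary two-sided interface problem, in which the conormal derivative jumps by $kSf$. So $f,Sf\in H^{1/2}$ implies $f\in H^{3/2}$, and $S:H^{3/2}\to H^{1/2}$ is also an isomorphism.

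\medskip

{\it The semigroup.} Since $S:H^{1/2}\to H^{-1/2}$ is bounded and coercive, $-S$ with domain $H^{1/2}$ generates a strongly continuous, analytic, exponentially decaying semigroup on $H^{-1/2}$ (see \cite{kn:T}, Section 3.6). It commutes with $S^{-1}$, so it has the same properties on $H^{1/2}$ and $H^{3/2}$. We write
$$g_t=e^{-tS}g.$$
If $g\in H^s$ with $s=\frac12$ or $s=\frac32$, then $g_t\to g$ in $H^s$ as $t\to0$. In both cases $g_t$ is a smooth $H^{3/2}$-valued function of $t>0$, it satisfies $\partial_tg_t=-Sg_t$, and it tends to $0$ in $H^{3/2}$ as $t\to\infty$.

\section{A priori estimates}

Vector fields are identified with first-order operators, $Xu=X\cdot\nabla u$, and $X'$ is the Jacobian matrix of $X$. We use Rellich's identity in the following form.

\begin{lemma}\label{rellich} Let $X$ be a real Lipschitz vector field on $\Omega$ that vanishes outside $\Omega_{\delta/4}$. For $u,v\in{\mathcal H}$,
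\begin{equation}\label{eq:3.1}
B_j(Xu,v)+B_j(u,Xv)=\int_\Gamma(X\cdot\nu)\left(k^{-1}c_j\nabla u\cdot\nabla v+kn_juv\right)+kE_j^X(u,v),
\end{equation}
where, with $M_j=c_j(X'+{}^tX')-{\rm div}(c_jX)I$,
\begin{equation}\label{eq:3.2}
E_j^X(u,v)=\int_\Omega\left(k^{-2}M_j\nabla u\cdot\nabla v-{\rm div}(n_jX)uv\right)={\mathcal O}\big(\|u\|_{H_h^1}\|v\|_{H_h^1}\big).
\end{equation}
\end{lemma}

{\it Proof.} We have $(Xu)v+u(Xv)=X(uv)$ and
$$\nabla(Xu)\cdot\nabla v+\nabla u\cdot\nabla(Xv)=X(\nabla u\cdot\nabla v)+(X'+{}^tX')\nabla u\cdot\nabla v.$$
Insert these in the left-hand side of (\ref{eq:3.1}) and apply the divergence theorem.
\eproof

Fix a real vector field $N\in C^\infty(\overline\Omega)$ that equals $\nu$ on $\Gamma$ and vanishes in $\Omega\setminus\Omega_{\delta/4}$. For $f\in H^{3/2}$ and $u=K_jf$, the field $X_j=c_jN$ satisfies
\begin{equation}\label{eq:3.3}
X_j\cdot\nu=c_j,\qquad X_ju=c_j\partial_\nu u=kA_jf\qquad\mbox{on}\quad\Gamma.
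\end{equation}

\begin{lemma}\label{bound} For $f\in H^{3/2}$ we have $\|Sf\|\lesssim\|f\|_1$.
\end{lemma}

{\it Proof.} Let $u=K_jf$. By (\ref{eq:2.2}) and (\ref{eq:3.3}), $kB_j(u,X_j\bar u)=|k|^2\|A_jf\|^2$. Conjugating this equality gives
$$kB_j(X_ju,\bar u)=|k|^2\|A_jf\|^2+(k^2-\bar k^2)\int_\Omega n_j\bar u\,X_ju.$$
The last term is $|k|^2{\mathcal O}(\sigma\|u\|_{H_h^1}^2)$, because $|k^2-\bar k^2|\le4\sigma|k|$. On the other hand, (\ref{eq:3.1}) with $v=\bar u$ shows that
$$kB_j(X_ju,\bar u)+kB_j(u,X_j\bar u)=|k|^2\|A_jf\|^2+|k|^2{\mathcal O}\big(\|f\|_1^2+\|u\|_{H_h^1}^2\big).$$
Comparing, and then using (\ref{eq:2.1}) and (\ref{eq:2.2}), we find
$$\|A_jf\|^2\lesssim\|f\|_1^2+\sigma\|u\|_{H_h^1}^2\lesssim\|f\|_1^2+\|A_jf\|\,\|f\|.$$
Hence $\|A_jf\|\lesssim\|f\|_1$ for $j=1,2$.
\eproof

The letter $Z$ will stand for any of the vector fields $h(N_i\partial_l-N_l\partial_i)$, $1\le i<l\le d$. They are tangent to $\Gamma$, so they also act on functions on $\Gamma$. The divergence theorem gives $\int_\Gamma Zf=0$. Together with Lagrange's identity, this yields
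\begin{equation}\label{eq:3.4}
(Zf,g)=-(f,Zg),\qquad \sum_Z Zf\,Zg=h^2\nabla_\Gamma f\cdot\nabla_\Gamma g,\qquad\sum_ZZ^2=h^2\Delta_\Gamma.
\end{equation}

\begin{lemma}\label{comm} Let $m$ be a fixed Lipschitz function on $\Gamma$ and let $g\in H^{1/2}$. Then
\begin{align}
|([S,m]f,g)|&\lesssim[f]\,[g], & [mf]&\lesssim[f], &&f\in H^{1/2},\label{eq:3.5}\\
|([S,Z]f,g)|&\lesssim[f]\,[g], & [Zf]_-&\lesssim[f], &&f\in H^{3/2}.\label{eq:3.6}
\end{align}
\end{lemma}

{\it Proof.} By density we may take $f,g\in H^{3/2}$. Extend $m$ to a Lipschitz function on $\overline\Omega$, and let $(T,\widetilde T)$ be either $(m,m)$ or $(Z,-Z)$. For $u,v\in{\mathcal H}$ we have
\begin{equation}\label{eq:3.7}
|B_j(Tu,v)-B_j(u,\widetilde Tv)|\lesssim\|u\|_{H_h^1}\|v\|_{H_h^1}.
\end{equation}
Indeed, for $T=m$ the difference equals $k^{-1}\int_\Omega c_j\nabla m\cdot(u\nabla v-v\nabla u)$. For $T=Z$ we apply Lemma \ref{rellich} to $X=h^{-1}Z$, which has $X\cdot\nu=0$.

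Take $u=K_jf$ and $v=K_jg$. By (\ref{eq:2.2}), the difference in (\ref{eq:3.7}) is
$$(Tf,A_jg)-(A_jf,\widetilde Tg)=([A_j,T]f,g).$$
Summing over $j$ gives both commutator bounds.

Now keep $u=K_jf$ and put $w=Tu-K_j(Tf)\in H_0^1(\Omega)$. If $v\in C_0^\infty(\Omega)$, then $v$ and $\widetilde Tv$ are in $H_0^1(\Omega)$, so the difference in (\ref{eq:3.7}) equals $B_j(w,v)$. Letting $v\to\bar w$ in $H_0^1(\Omega)$ and using (\ref{eq:2.1}), we get $\sigma\|w\|_{H_h^1}\lesssim[f]$. The two remaining bounds follow, since $K_j(Tf)=Tu-w$ and $\|mu\|_{H_h^1}+\|Zu\|_{L^2(\Omega)}\lesssim[f]$.
\eproof

The gain of $\sigma^{-1}$ comes from the next lemma. Here and below $Zg_t$ means $Z(g_t)$.

\begin{lemma}\label{time} We have
\begin{align}
&\int_0^\infty[g_t]^2dt=(2\sigma)^{-1}\|g\|^2, &&g\in H^{1/2},\label{eq:3.8}\\
&\int_0^\infty[Zg_t-(Zg)_t]^2dt\lesssim\sigma^{-1}\|g\|^2, &&g\in H^{3/2}.\label{eq:3.9}
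\end{align}
\end{lemma}

{\it Proof.} By (\ref{eq:2.3}), $\partial_t\|g_t\|^2=-2\sigma[g_t]^2$, which integrates to (\ref{eq:3.8}). The function $r(t)=Zg_t-(Zg)_t$ satisfies $r(0)=0$ and $\partial_tr+Sr=[S,Z]g_t$. Pair this equation with $\bar r$ and take real parts. By (\ref{eq:2.3}), (\ref{eq:3.6}) and $\sigma\ge1$,
$$\partial_t\|r\|^2+2[r]^2\le 2C[g_t]\,[r]\le C^2[g_t]^2+[r]^2.$$
Integration in $t$ and (\ref{eq:3.8}) give (\ref{eq:3.9}).
\eproof

\section{Approximation of the operator $DS$}

Define two Lipschitz functions on $\Gamma$ and a bilinear form by
$$a=c_1^2-c_2^2,\qquad b=c_1n_1-c_2n_2,\qquad V(f,g)=\int_\Gamma\left(k^{-2}a\nabla_\Gamma f\cdot\nabla_\Gamma g+bfg\right).$$

\begin{Theorem}\label{approx} Assume (\ref{eq:1.2}). For all $\phi,\psi\in H^{3/2}$,
\begin{equation}\label{eq:4.1}
|(DS\phi,\psi)-V(\phi,\psi)|\lesssim\sigma^{-1}\|\phi\|_1\|\psi\|_1.
\end{equation}
If moreover $c_1\equiv c_2\equiv1$, then
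\begin{equation}\label{eq:4.2}
|(DS\phi,\psi)-(b\phi,\psi)|\lesssim\sigma^{-1}\|\phi\|\,\|\psi\|.
\end{equation}
\end{Theorem}

{\it Proof.} Let $f,g\in H^{3/2}$, and apply (\ref{eq:3.1}) with $X=X_j$, $u=K_jf$, $v=K_jg$. By (\ref{eq:2.2}) and (\ref{eq:3.3}), the left-hand side is $2k(A_jf,A_jg)$, and the normal derivatives contribute $k(A_jf,A_jg)$ to the boundary integral. Therefore
$$(A_jf,A_jg)=\int_\Gamma\left(k^{-2}c_j^2\nabla_\Gamma f\cdot\nabla_\Gamma g+c_jn_jfg\right)+E_j^{X_j}(K_jf,K_jg).$$
Subtracting the case $j=2$ from the case $j=1$, we obtain (\ref{eq:1.11}) in the form
\begin{equation}\label{eq:4.3}
(Df,Sg)+(Sf,Dg)=2V(f,g)+2E(f,g),
\end{equation}
where
\begin{equation}\label{eq:4.4}
E(f,g)=E_1^{X_1}(K_1f,K_1g)-E_2^{X_2}(K_2f,K_2g)={\mathcal O}([f]\,[g]).
\end{equation}

Now set $f=S\phi\in H^{1/2}$, so that $f_t=S\phi_t$, and consider
$$G(t)=(Df_t,\psi_t)-V(\phi_t,\psi_t).$$
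This function is continuous on $[0,\infty)$ and tends to zero at infinity. For $t>0$, the symmetry of $D$ and (\ref{eq:4.3}) give
\begin{align*}
-G'(t)&=(Sf_t,D\psi_t)+(Df_t,S\psi_t)-V(f_t,\psi_t)-V(\phi_t,S\psi_t)\\
&=2E(f_t,\psi_t)+R(t),
\end{align*}
where $R(t)=V(S\phi_t,\psi_t)-V(\phi_t,S\psi_t)$. Hence
\begin{equation}\label{eq:4.5}
(DS\phi,\psi)-V(\phi,\psi)=\int_0^\infty\big(2E(f_t,\psi_t)+R(t)\big)\,dt.
\end{equation}
By (\ref{eq:4.4}), the Cauchy--Schwarz inequality, (\ref{eq:3.8}) and Lemma \ref{bound},
$$\int_0^\infty|E(f_t,\psi_t)|\,dt\lesssim\sigma^{-1}\|S\phi\|\,\|\psi\|\lesssim\sigma^{-1}\|\phi\|_1\|\psi\|.$$
The term $R$ consists of commutators. By (\ref{eq:3.4}) and the symmetry of $S$,
\begin{equation}\label{eq:4.6}
\begin{split}
R(t)=-([S,b]\phi_t,\psi_t)-(hk)^{-2}\sum_Z\Big\{&([S,a]Z\phi_t,Z\psi_t)+([S,Z]\phi_t,aZ\psi_t)\\
&-([S,Z]\psi_t,aZ\phi_t)\Big\}.
\end{split}
\end{equation}
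Since $|hk|=1$, Lemma \ref{comm} implies
$$|R(t)|\lesssim\Big([\phi_t]+\sum_Z[Z\phi_t]\Big)\Big([\psi_t]+\sum_Z[Z\psi_t]\Big).$$
Write $Z\phi_t=(Z\phi)_t+(Z\phi_t-(Z\phi)_t)$. Lemma \ref{time} then shows that the first factor has norm ${\mathcal O}(\sigma^{-1/2}\|\phi\|_1)$ in $L^2(0,\infty)$. Likewise, the second has norm ${\mathcal O}(\sigma^{-1/2}\|\psi\|_1)$. This proves (\ref{eq:4.1}). The bound (\ref{eq:4.2}) is derived from (\ref{eq:4.5}) in the next section.
\eproof

\section{Improved approximation in the isotropic case}

Throughout this section $c_1\equiv c_2\equiv1$. Then $a=0$, so only the first term of (\ref{eq:4.6}) remains. By (\ref{eq:3.5}) and (\ref{eq:3.8}),
$$\int_0^\infty|R(t)|\,dt\lesssim\sigma^{-1}\|\phi\|\,\|\psi\|.$$
The two lemmas below, with (\ref{eq:3.8}) and the Cauchy--Schwarz inequality, give the same bound for $\int_0^\infty|E(f_t,\psi_t)|\,dt$. In view of (\ref{eq:4.5}), they complete the proof of (\ref{eq:4.2}).

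\begin{lemma} For $f,g\in H^{3/2}$ we have $|E(f,g)|\lesssim[f]_-[g]$.
\end{lemma}

{\it Proof.} Here $X_1=X_2=N$, so both matrices in (\ref{eq:3.2}) equal the smooth symmetric matrix $M=N'+{}^tN'-({\rm div}\,N)I$. By (\ref{eq:4.3}), the form $E$ does not depend on the choice of $N$. Replacing $N$ by $(1+\chi)N$, where $\chi$ is smooth, real and zero on $\Gamma$, adds $\partial_\nu\chi$ to $M\nu\cdot\nu$. We may therefore assume that $M\nu\cdot\nu=0$ on $\Gamma$.

Put $u_j=K_jf$, $v_j=K_jg$, $u=u_1-u_2$ and $v=v_1-v_2$. By (\ref{eq:3.2}) and (\ref{eq:4.4}),
\begin{equation}\label{eq:5.1}
E(f,g)=k^{-2}\int_\Omega M\nabla u\cdot\nabla v_1+k^{-2}\int_\Omega\nabla u_2\cdot M\nabla v+{\mathcal O}([f]_-[g]_-).
\end{equation}
We have $u\in H_0^1(\Omega)$ and $\Delta u=k^2(n_1u_1-n_2u_2)$, and similarly for $v$. Green's formula and the $H^2$ estimate for the Dirichlet Laplacian give
\begin{gather*}
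\|h\nabla u\|_{L^2(\Omega)}^2\le\|h^2\Delta u\|_{L^2(\Omega)}\|u\|_{L^2(\Omega)}\lesssim[f]_-^2,\\
h^2\|v\|_{H^2(\Omega)}\lesssim\|h^2\Delta v\|_{L^2(\Omega)}\lesssim[g]_-.
\end{gather*}
So the first term in (\ref{eq:5.1}) is ${\mathcal O}([f]_-[g])$. On $\Gamma$ the vector $\nabla v$ is normal, whence $M\nabla v\cdot\nu=0$. The second term therefore equals
$$-k^{-2}\int_\Omega u_2\,{\rm div}(M\nabla v)={\mathcal O}([f]_-[g]_-).$$
\eproof

\begin{lemma} If $\phi\in H^{3/2}$ and $f=S\phi$, then $\int_0^\infty[f_t]_-^2\,dt\lesssim\sigma^{-1}\|\phi\|^2$.
\end{lemma}

{\it Proof.} For $q\in H^{3/2}$, the second bound in (\ref{eq:3.6}) gives $[(Zq)_t]_-\lesssim[q_t]+[Zq_t-(Zq)_t]$. Hence, by Lemma \ref{time},
\begin{equation}\label{eq:5.2}
\int_0^\infty[(Zq)_t]_-^2\,dt\lesssim\sigma^{-1}\|q\|^2.
\end{equation}
Let $g=(1-h^2\Delta_\Gamma)^{-1}f\in H^{5/2}$, so that $f=g-\sum_ZZ(Zg)$ by (\ref{eq:3.4}). Applying (\ref{eq:3.8}) to $g$ and (\ref{eq:5.2}) to $q=Zg$, we get
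$$\int_0^\infty[f_t]_-^2\,dt\lesssim\sigma^{-1}\|g\|_1^2.$$
Finally, $\|g\|_1^2=(f,\bar g)=(\phi,S\bar g)\lesssim\|\phi\|\,\|g\|_1$ by Lemma \ref{bound}, so $\|g\|_1\lesssim\|\phi\|$.
\eproof

\section{Proof of Theorem 1.1}

All three regions lie in $|{\rm Im}\,\lambda|\ge1$. Let $\lambda$ be a transmission eigenvalue with $\sigma=|{\rm Im}\,\lambda|\ge1$, and let $f\in H^{1/2}$ be the common trace of $u_1$ and $u_2$. Then $u_j=K_jf$, so $f\neq0$, and the second boundary condition in (\ref{eq:1.1}) says that $Df=0$. In each of the three cases $b$ has no zeros, so its sign is constant on every component of $\Gamma$. We may thus apply Theorem \ref{approx} to
$$\phi=S^{-1}f\in H^{3/2}\setminus\{0\},\qquad\psi=({\rm sign}\,b)\,\bar\phi\in H^{3/2}.$$
For this choice $DS\phi=0$.

Under (\ref{eq:1.3}), the estimate (\ref{eq:4.2}) reads $\int_\Gamma|b||\phi|^2\lesssim\sigma^{-1}\|\phi\|^2$. Hence $\sigma\lesssim1$, which excludes the region (\ref{eq:1.8}).

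In the anisotropic cases $a$ has the sign of $c_1-c_2$ and has no zeros. Put
$$\omega=hk,\qquad\alpha=\int_\Gamma|a||h\nabla_\Gamma\phi|^2,\qquad\beta=\int_\Gamma|b||\phi|^2.$$
Then $|\omega|=1$, $\|\phi\|_1^2\lesssim\alpha+\beta$ and $\omega V(\phi,\psi)=\omega\beta\pm\bar\omega\alpha$, with the minus sign under (\ref{eq:1.4}) and the plus sign under (\ref{eq:1.5}). So (\ref{eq:4.1}) yields
\begin{equation}\label{eq:6.1}
|\omega\beta\pm\bar\omega\alpha|\lesssim\sigma^{-1}(\alpha+\beta).
\end{equation}

Under (\ref{eq:1.4}) we use ${\rm Im}(\omega\beta-\bar\omega\alpha)=(\alpha+\beta)\,{\rm Im}\,\omega$ and $|{\rm Im}\,\omega|={\rm Re}\,\lambda/|\lambda|$. Then (\ref{eq:6.1}) gives
$${\rm Re}\,\lambda\cdot|{\rm Im}\,\lambda|\lesssim|\lambda|\le\sqrt2\,\max\{{\rm Re}\,\lambda,|{\rm Im}\,\lambda|\}.$$
Thus $\min\{{\rm Re}\,\lambda,|{\rm Im}\,\lambda|\}\lesssim1$, which excludes the region (\ref{eq:1.9}).

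Under (\ref{eq:1.5}) we use ${\rm Re}(\omega\beta+\bar\omega\alpha)=(\alpha+\beta)\,\sigma/|\lambda|$. Then (\ref{eq:6.1}) gives $\sigma^2\lesssim|\lambda|$, which excludes the region (\ref{eq:1.10}).
\eproof

\noindent
{\bf Remark.} In the isotropic case one often asks only that $u_j\in L^2(\Omega)$ and $u_1-u_2\in H_0^2(\Omega)$, so that $f\in H^{-1/2}$. The conclusion is unchanged. Indeed, for large $\sigma$, (\ref{eq:4.2}) gives $\|S^{-1}f\|\lesssim\|Df\|$ for all $f\in H^{1/2}$. By transposition, $K_j$ extends continuously to the solution operator $H^{-1/2}\to L^2(\Omega)$. Then $K_1-K_2:H^{-1/2}\to H^2(\Omega)$ and $D:H^{-1/2}\to H^{1/2}$ are continuous, and the inequality extends to $f\in H^{-1/2}$ by density.

\end{document}
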